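# Endofunctors of the Three-Dimensional Cobordism Category

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $\mathrm{Cob}_d$ be the category whose objects are closed oriented smooth $(d-1)$-manifolds and whose morphisms are oriented cobordisms, taken up to diffeomorphism relative to the boundary. Disjoint union makes it symmetric monoidal, and a topological quantum field theory (TQFT) is a symmetric monoidal functor defined on it [At]. Reversing all orientations gives an automorphism $R$ of $\mathrm{Cob}_d$. More generally, for $p,q\ge 0$ there is a symmetric monoidal endofunctor $F_{p,q}$ which replaces each manifold $X$ by $p$ copies of $X$ and $q$ copies of $\overline X$. Are there any others? And if the disjoint union is forgotten, does the category acquire new symmetries?

For $d=3$ the automorphism groups of the objects are the mapping class groups, and these are rigid when taken one at a time. Ivanov [Iv] and McCarthy [Mc] proved that for a closed surface of genus at least three every automorphism of the mapping class group comes from a diffeomorphism. Aramayona and Souto [AS] classified the homomorphisms from genus $g\ge6$ to genus less than $2g-1$. These results say nothing about non-invertible cobordisms, and an endofunctor comes with no given bound on the genus of the surfaces it produces.

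We answer both questions in dimension three. As far as we know, they have not been posed or treated in print.

**Theorem.** *(a) Every symmetric monoidal functor $\mathrm{Cob}_3\to\mathrm{Cob}_3$ is monoidally isomorphic to $F_{p,q}$ for exactly one pair $(p,q)$.*

*(b) Every self-equivalence of the category $\mathrm{Cob}_3$, not assumed to respect disjoint union, is isomorphic to exactly one of the identity and $R$.*

*(c) Both statements fail for $\mathrm{Cob}_{10}$. It has a symmetric monoidal automorphism which takes the standard $10$-sphere to an exotic sphere.*

Part (b) says that composition of cobordisms alone determines every closed 3-manifold up to orientation.

Part (a) classifies the natural operations on three-dimensional TQFTs. Suppose $\Phi$ assigns to each TQFT $Z$, with values in any symmetric monoidal category, a TQFT $\Phi(Z)$ with the same target. Suppose also that $\Phi(G\circ Z)\cong G\circ\Phi(Z)$ for every symmetric monoidal functor $G$. Then
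$$\Phi(Z)\cong Z\circ\Phi(\mathrm{id})\cong Z^{\otimes p}\otimes (Z\circ R)^{\otimes q}.$$
Part (a) also shows that there is no functorial way down to dimension three.

**Corollary.** *For $d\ge4$, every symmetric monoidal functor $\mathrm{Cob}_d\to\mathrm{Cob}_3$ takes all manifolds to the empty manifold.*

The main step in (a) concerns the torus. A symmetric monoidal functor $F$ preserves traces, so $F(S^1\times\Sigma)=S^1\times F(\Sigma)$. On the other hand, $S^1\times\Sigma$ is assembled along tori from copies of $S^1\times(\text{pair of pants})$. The center of the fundamental group then forces the image of a torus to consist of tori, and this determines the genus of every $F(\Sigma)$. Recovering a structure on all surfaces from the smallest pieces is an instance of Grothendieck's reconstruction principle [Gr], which Luo [Lu] applied to automorphisms of the curve complex. Once the genus is known we can use [AS]. We pass from mapping classes to handles by a theorem of McCullough [McC], which recognizes a compressing disc from its Dehn twist.

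Part (b) is analogous to the theorems of Toën [To] and of Barwick and Schommer-Pries [BS] that the only symmetries of the theory of higher categories are the passages to opposites. We do not use those results.

In §2 we collect what is needed about 3-manifolds and prove (c). In §3 we split a monoidal functor into summands and show that each summand preserves genus. In §4 we give a criterion for a functor, monoidal or not, to be isomorphic to the identity. Parts (a) and (b) and the corollary are proved in §5.

## §2. Preliminaries

### 2.1. Conventions

Surfaces are closed and oriented, and may be disconnected or empty. Connected means non-empty, and $\Sigma_g$ is the connected surface of genus $g$. We write $\mathrm{Mod}(\Sigma)$ for the group of isotopy classes of orientation preserving diffeomorphisms, and $\mathrm{PMod}(\Sigma)$ for the subgroup preserving each component. The Dehn twist about a circle $a$ is $T_a$. A diffeomorphism is identified with its mapping cylinder.

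A surface is *large* if all its components have genus at least $6$. A surface $\Sigma$ is a *retract* of $\Sigma'$ if $\mathrm{id}_\Sigma$ factors through $\Sigma'$. A 3-manifold is called irreducible if each of its components is.

Monoidal functors are strong, and we suppress their structure isomorphisms. The trace of $M:\Sigma\to\Sigma$ is the closed manifold obtained by gluing the two ends, and partial traces are formed in the same way. Symmetric monoidal functors preserve traces and partial traces. In particular, for every surface $\Sigma$ they satisfy
$$F(S^1\times\Sigma)=S^1\times F(\Sigma).\tag{1}$$

The *adjoint* of $M:\Sigma\to\Sigma'$ is the manifold $\overline M$ regarded as a cobordism $M^\dagger:\Sigma'\to\Sigma$. The adjoint of a mapping cylinder is its inverse. For a functor $F$ put $F^\dagger(M)=F(M^\dagger)^\dagger$. By lemma 2.1 below, $F^\dagger$ agrees with $F$ on objects and on isomorphisms. It is symmetric monoidal, or an equivalence, whenever $F$ is. By "dually" we mean that an argument is applied to $F^\dagger$.

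Let $c$ be a union of disjoint circles in $\Sigma$. A *compression along $c$* is the cobordism obtained by attaching 2-handles to $\Sigma\times I$ along $c\times 1$, followed by a mapping cylinder. If its target has no sphere components, then it is irreducible and all circles of $c$ are essential. A compression along one non-separating circle has a right inverse, given by a cancelling 1-handle.

### 2.2. Products and discs

Besides standard surface and 3-manifold topology, we use the following two theorems.

**Theorem (Aramayona–Souto, a case of [AS], theorem 1.1).** *Let $\Sigma$ and $\Sigma'$ be connected surfaces of the same genus $g\ge6$. Every non-trivial homomorphism $\mathrm{Mod}(\Sigma)\to\mathrm{Mod}(\Sigma')$ is induced by a diffeomorphism $\Sigma\to\Sigma'$, which may reverse orientation.*

**Theorem (McCullough, a case of [McC], theorem 1).** *Let $M$ be a compact orientable 3-manifold and $a$ an essential circle in $\partial M$. If the diffeomorphism $T_a$ of $\partial M$ extends over $M$, then $a$ bounds a disc in $M$.*

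**Lemma 2.1.** *Suppose $W:\Sigma\to\Sigma'$ and $W':\Sigma'\to\Sigma$ satisfy $W'\circ W=\mathrm{id}_\Sigma$.*

*(a) There is an injection from the components of $\Sigma$ to those of $\Sigma'$ which does not decrease genus. If $\Sigma$ is empty, so is $\Sigma'$.*

*(b) If $\Sigma$ and $\Sigma'$ are diffeomorphic, then $W$ and $W'$ are mapping cylinders.*

*Consequently the isomorphisms of $\mathrm{Cob}_3$ are the mapping cylinders, and $\mathrm{Aut}(\Sigma)=\mathrm{Mod}(\Sigma)$.*

*Proof.* The surface $\Sigma'$ lies in $\Sigma\times I$ and is homologous to $\Sigma\times0$. For each component $S$ of $\Sigma$, the part of $\Sigma'$ in $S\times I$ projects to $S$ with total degree one. So some component $S'$ of this part has non-zero degree, and its genus is at least that of $S$. This proves (a).

In (b) these components exhaust $\Sigma'$, and each $S'\to S$ is a map of degree one between surfaces of equal genus. It is therefore an isomorphism on fundamental groups. So $S'$ is isotopic to a level of $S\times I$, by Alexander's theorem in genus zero and by [Wa], §3, in positive genus. Thus $W$ and $W'$ are products.

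For an isomorphism, (a) applies in both directions, so (b) applies. Finally, two diffeomorphisms with the same mapping cylinder are homotopic, hence isotopic. $\square$

**Lemma 2.2.** *Let $C:\Sigma\to\Sigma'$ be a compression along a union $c$ of essential circles.*

*(a) A cobordism $M$ with source $\Sigma$ has the form $W\circ C$ if and only if $M\circ T_a=M$ for each circle $a$ of $c$.*

*(b) If $X\circ C=Y\circ C$ and this manifold is irreducible, then $X=Y$.*

*Proof.* Each circle $a$ bounds a disc $D_a$ in $C$, made of $a\times I$ and the core of a 2-handle. Twisting along $D_a$ shows that $C\circ T_a=C$.

Conversely, if $M\circ T_a=M$ then $T_a$ extends over $M$, so $a$ bounds a disc by McCullough's theorem. Exchanging innermost subdiscs makes the discs for the various circles disjoint. A regular neighborhood of their union with $\Sigma$ is a copy of $C$. This proves (a).

For (b), note that $X$ is recovered from $X\circ C$ by cutting along the discs $D_a$. The parametrization of its incoming boundary is recovered up to isotopy, since it is known outside a union of discs. A diffeomorphism $X\circ C\to Y\circ C$ relative to the boundary takes the first system of discs to a system with the same boundary as the second. In an irreducible manifold two such systems are ambient isotopic relative to the boundary. We may therefore assume that the diffeomorphism matches the discs, and cutting gives $X=Y$. $\square$

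*Proof of part (c) of the theorem.* The group of oriented homotopy 10-spheres under connected sum is cyclic of order six [KM]. Let $\theta$ be an element of order three. Define $F$ to be the identity on objects, and let it replace each component $M$ of a cobordism by the interior connected sum of $M$ with $\chi(M)\theta$.

Closed 9-manifolds have Euler characteristic zero. Hence $\chi$ vanishes on cylinders and is additive under gluing, so $F$ is a symmetric monoidal functor. Its cube is the identity, and $F(S^{10})=2\theta\ne S^{10}$. Isomorphic functors which fix $\emptyset$ agree on closed manifolds, so $F$ is not isomorphic to any $F_{p,q}$. $\square$

## §3. Monoidal Functors on the Sphere and the Torus

Throughout this section $F:\mathrm{Cob}_3\to\mathrm{Cob}_3$ is symmetric monoidal.

3.1. The sphere and the torus are commutative monoids in $\mathrm{Cob}_3$. For the sphere, the multiplication is $S^3$ minus three balls and the unit is a ball. For the torus, they are $S^1\times(\text{pair of pants})$ and $S^1\times D^2$.

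**Lemma 3.1.** *Let $U$ be a ball or a solid torus, regarded as a cobordism from or to $\emptyset$. Then each component of $F(U)$ has exactly one boundary component.*

*Proof.* By duality we may assume that $U$ has source $\emptyset$. Up to a mapping cylinder, $F(U)$ is then the unit $u:\emptyset\to B$ of a commutative monoid $m:B\sqcup B\to B$. Gluing $u$ to either input of $m$ gives $B\times I$.

For a component $x$ of $B$, let $x_1,x_2$ be its copies in the two inputs of $m$, and $x_0$ its copy in the output. Let $K$ be the component of $m$ containing $x_0$. By the two unit laws, $K$ contains no $y_i$ with $y\ne x$. Since $x_0$ is joined to the other end in $B\times I$, the component $K$ has some further boundary component, which must be $x_1$ or $x_2$. By commutativity it contains both.

If a component of $u$ contained two distinct components $x,y$ of $B$, then $x_0$ and $y_0$ would be joined in $B\times I$, which is false. Also $u$ has no closed component, because $B\times I$ has none. $\square$

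Thus attaching $F(U)$ to a manifold does not change its set of components. Call $F$ *connected* if it takes connected surfaces to connected surfaces and connected cobordisms to connected cobordisms.

**Proposition 3.2.** *The functor $F$ is monoidally isomorphic to a finite, possibly empty, disjoint union of connected symmetric monoidal functors.*

*Proof.* Let $P$ be the set of components of $F(S^2)$. For a connected cobordism $M$, let $M^\circ$ be $M$ minus an open ball, with the new sphere counted as incoming. By lemma 3.1, the components of $F(M^\circ)$ correspond to those of $F(M)$. Call $M$ *good* if the map $P\to\pi_0F(M^\circ)$ is bijective. We show that every connected $M$ is good.

The sphere $S^3$ is good by lemma 3.1. Any closed connected $N$ is obtained from $S^3$ by surgery on a link [Li]. So $N^\circ$ and $(S^3)^\circ$ arise from one manifold by attaching solid tori, and $N$ is good by the same lemma.

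Let $\Sigma$ be a connected surface. The components of $F((\Sigma\times I)^\circ)$ correspond to those of $F(\Sigma)\times I$, so gluing the two copies of $F(\Sigma)$ joins no two of them. The result of this gluing is $F((S^1\times\Sigma)^\circ)$, since $F$ preserves partial traces. Hence $\Sigma\times I$ is good. This labels the components of $F(\Sigma)$ bijectively by $P$.

Now let $M$ be connected with non-empty boundary. The ball may be removed from a collar of any boundary component $\Sigma$. Therefore, in $F(M^\circ)$, the component of $F(\Sigma)$ with label $x$ is joined to $x$. Cap off $M$ by handlebodies to get a closed manifold $N$, so that $F(M^\circ)\subset F(N^\circ)$. Since $N$ is good, distinct elements of $P$ lie in distinct components of $F(M^\circ)$. A component of $F(M^\circ)$ containing no element of $P$ would be closed. It would then be a component of $F(N^\circ)$ containing no element of $P$, which is impossible. So $M$ is good.

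For arbitrary surfaces and cobordisms, label the components of the image by applying the above to each component. Let $F_x$ retain the components with label $x$. The labels of a cobordism agree with those of its boundary. They are compatible with gluing, since the ball may be removed from any one of the glued pieces. Hence each $F_x$ is a connected symmetric monoidal functor, and $F\cong\bigsqcup_{x\in P}F_x$. $\square$

3.2. We next determine the genus.

**Proposition 3.3.** *Suppose $F$ is connected. Then $F(\Sigma_g)\cong\Sigma_g$ for all $g$, and $F(S^3)=S^3$. For $g\ge1$ the homomorphism $\mathrm{Mod}(\Sigma_g)\to\mathrm{Mod}(F(\Sigma_g))$ is non-trivial.*

*Proof.* Let $m$ and $u$ be the multiplication and unit of the torus. Put $B=F(\Sigma_1)$, $X=F(m)$, $X'=F(m^\dagger)$ and $e=m\circ m^\dagger$. For $g\ge2$ the trace of $e^{g-1}$ is $S^1\times\Sigma_g$.

*Step 1. The surface $B$ is a torus.* By (1), the manifold $N=S^1\times F(\Sigma_2)$ is the trace of $X\circ X'$. So it is the union of the connected manifolds $X$ and $X'$ along three copies of $B$. By the unit laws, $X$ embeds in $B\times I$ with any prescribed boundary component as one of the ends. Hence each boundary component of $X$ is $\pi_1$-injective, and dually the same holds for $X'$.

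Thus $\pi_1N$ is the fundamental group of a graph of groups with two vertices joined by three edges. Let $\mathcal T$ be its Bass–Serre tree. No proper subgraph of the quotient graph carries its fundamental group, so $\mathcal T$ has no proper invariant subtree. Its vertices have valence at least three, so it is not a line.

The factor $S^1$ gives a non-trivial central element $z$ of $\pi_1N$. The fixed tree or the axis of $z$ is invariant, so it is all of $\mathcal T$. Therefore $z$ fixes $\mathcal T$ and lies in an edge group. So $\pi_1B$ has non-trivial center, and $B$ is a torus.

*Step 2. The sphere.* We have $F(u)\cup_B X=B\times I$. If $B$ were $\pi_1$-injective in $F(u)$, then $\pi_1F(u)$ would inject into $\pi_1(B\times I)$ and be abelian. Then $H_1(B)\to H_1(F(u))$ would be injective, whereas by Poincaré duality its kernel has rank one. So $B$ compresses in $F(u)$, by the loop theorem. Since $F(u)\subset B\times I$ embeds in $\mathbf R^3$, Alexander's theorem shows that it is a solid torus. Dually, so is $F(u^\dagger)$.

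It follows that $S^1\times F(S^2)=F(u^\dagger\circ u)$ has cyclic fundamental group, so $F(S^2)$ is a sphere. By the unit law for the sphere, the image of a ball embeds in $S^2\times I$, and hence is a ball. This and its dual give $F(S^3)=S^3$.

*Step 3. Higher genus.* The group $\pi_1N$ maps onto the free group of rank two, so $F(\Sigma_2)$ has genus at least two. The three copies of $B$ are disjoint incompressible tori in $N=S^1\times F(\Sigma_2)$. A torus cannot cover the base, so their union is isotopic to a union of fibers ([Ha], §1.2).

Hence $X=S^1\times Y$ and $X'=S^1\times Y'$, where $Y$ and $Y'$ each have three boundary circles. Both $X$ and $X'$ embed in $\mathbf R^3$, so they contain no non-separating torus. Thus $Y$ and $Y'$ are pairs of pants, and $F(\Sigma_2)$ has genus two.

For $g\ge2$, the manifold $S^1\times F(\Sigma_g)$ is the trace of $F(e)^{g-1}$. This is the $(g-1)$-fold cyclic cover of $N\cong S^1\times\Sigma_2$ dual to a non-separating vertical torus, which is $S^1\times\Sigma_g$. Comparing first Betti numbers gives $F(\Sigma_g)\cong\Sigma_g$.

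*Step 4. Non-triviality.* If $F$ were trivial on $\mathrm{Mod}(\Sigma_g)$, it would take the same value on all closed manifolds with a Heegaard splitting of genus $g$. For $g\ge1$ these include $S^3$ and $S^1\times S^2$. By step 2 their images are $S^3$ and $S^1\times S^2$, a contradiction. $\square$

## §4. A Criterion for a Functor to Be the Identity

In this section $F:\mathrm{Cob}_3\to\mathrm{Cob}_3$ is any functor with $F(\emptyset)=\emptyset$.

Call a large surface $\Sigma$ *standard* for $F$ if there is an isomorphism $\varphi_\Sigma:\Sigma\to F(\Sigma)$ such that
$$F(f)\circ\varphi_\Sigma=\varphi_\Sigma\circ f\qquad\text{for all }f\in\mathrm{PMod}(\Sigma).$$
Such an isomorphism is unique. Indeed, an element of $\mathrm{Mod}(\Sigma)$ commuting with $\mathrm{PMod}(\Sigma)$ preserves each component, and $\mathrm{Mod}(\Sigma_g)$ has trivial center for $g\ge3$.

A cobordism $M:\Sigma\to\Sigma'$ is *respected* if $F(M)\circ\varphi_\Sigma=\varphi_{\Sigma'}\circ M$. Composites of respected cobordisms are respected. A surface diffeomorphic to a standard one is standard. By uniqueness, all mapping cylinders between standard surfaces are respected.

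**Proposition 4.1.** *Suppose that every large surface is standard, and that every compression along one circle between large surfaces is respected, together with its adjoint. Then $\varphi$ extends to a natural isomorphism from the identity to $F$. If $F$ is symmetric monoidal, this isomorphism is monoidal.*

*Proof.* Every cobordism is a composite of mapping cylinders and attachments of single handles. We extend $\varphi$ to all surfaces and check each kind of handle.

*Step 1. Non-separating handles.* Let $\mathcal D$ be the subcategory of cobordisms in which each component has exactly one incoming and one outgoing boundary component. A morphism of $\mathcal D$ between large surfaces consists of 1-handles followed by 2-handles, and all intermediate surfaces are large. So it is respected.

For any surface $\Sigma$, let $s:\Sigma\to\Sigma^+$ attach six 1-handles to each component, and let $r:\Sigma^+\to\Sigma$ cancel them. Then $r$ and $s$ lie in $\mathcal D$, the surface $\Sigma^+$ is large, and $r\circ s=\mathrm{id}$. Define
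$$\varphi_\Sigma=F(r)\circ\varphi_{\Sigma^+}\circ s.\tag{2}$$
For large $\Sigma$ this agrees with the earlier definition. Since $s\circ r$ is respected, $r\circ\varphi_{\Sigma^+}^{-1}\circ F(s)$ is inverse to (2), and $r$ and $s$ are respected. Any morphism $M$ of $\mathcal D$ equals $r\circ(s\circ M\circ r)\circ s$, so it is respected too.

Transporting $F$ along $\varphi$, we may now assume that $F(\Sigma)=\Sigma$ and $\varphi_\Sigma=\mathrm{id}$ for all $\Sigma$. Respected then means fixed by $F$.

*Step 2. Separating handles.* Let $C:\Sigma\to\Sigma'$ be a compression along one separating circle $a$, possibly inessential. Let $s_1$ attach six 1-handles to each component of $\Sigma-a$, and let $C^+$ be the subsequent compression along $a$. Then $C^+$ goes between large surfaces, and $C^+\circ s_1=s\circ C$. Hence $C=r\circ C^+\circ s_1$ is fixed. Dually, so is $C^\dagger$.

*Step 3. Handles of index 0 and 3.* Let $H:\Sigma_6\to\emptyset$ be a handlebody. We claim that $\mathrm{id}_\Sigma\sqcup H$ is fixed for each large $\Sigma$.

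If $\Sigma\neq\emptyset$, form the connected sum of $\Sigma_6$ with one component of $\Sigma$. Let $C$ be the compression along the connecting circle, with target $\Sigma\sqcup\Sigma_6$. Then $(\mathrm{id}_\Sigma\sqcup H)\circ C$ is irreducible and lies in $\mathcal D$. Both it and $C$ are fixed, so
$$F(\mathrm{id}_\Sigma\sqcup H)\circ C=(\mathrm{id}_\Sigma\sqcup H)\circ C.$$
Lemma 2.2(b) gives the claim. Dually, $\mathrm{id}_\Sigma\sqcup H^\dagger$ is fixed.

For $\Sigma=\emptyset$, apply $F$ to the identity $H\circ(\mathrm{id}\sqcup H)=H\circ(H\sqcup\mathrm{id})$. We obtain $F(H)\sqcup H=H\sqcup F(H)$ as cobordisms $\Sigma_6\sqcup\Sigma_6\to\emptyset$. Therefore $F(H)=H\sqcup N$ with $N$ closed. Dually $F(H^\dagger)=H^\dagger\sqcup N'$ with $N'$ closed. But
$$H^\dagger\circ H=(H\sqcup\mathrm{id})\circ(\mathrm{id}\sqcup H^\dagger)$$
is fixed, so $N$ and $N'$ are empty. This proves the claim.

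Let $D:S^2\to\emptyset$ be the ball, and take $H=D\circ r$. For any $\Sigma$,
$$\mathrm{id}_\Sigma\sqcup D=r\circ(\mathrm{id}_{\Sigma^+}\sqcup H)\circ(s\sqcup s).$$
So all 3-handles are fixed, and dually all 0-handles. Thus $\varphi$ is natural.

Finally, suppose the original $F$ is symmetric monoidal. For large surfaces, uniqueness gives $\varphi_{\Sigma\sqcup\Sigma'}=\varphi_\Sigma\sqcup\varphi_{\Sigma'}$. Formula (2), with $r$ and $s$ chosen component by component, extends this to all surfaces. $\square$

The next lemma is used to verify the hypotheses.

**Lemma 4.2.** *Let $C:\Sigma\to\Sigma'$ be a compression between large surfaces, with $\Sigma$ standard. Then $F(C)\circ\varphi_\Sigma=W\circ C$ for some $W:\Sigma'\to F(\Sigma')$. If $W$ is an isomorphism, then $\Sigma'$ is standard and $C$ is respected.*

*Proof.* For each compressed circle $a$ we have
$$F(C)\circ\varphi_\Sigma\circ T_a=F(C\circ T_a)\circ\varphi_\Sigma=F(C)\circ\varphi_\Sigma.$$
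So $W$ exists by lemma 2.2(a).

Let $f'\in\mathrm{PMod}(\Sigma')$. It has a representative which is the identity on the discs left by the 2-handles. Hence $f'\circ C=C\circ f$ for some $f\in\mathrm{PMod}(\Sigma)$. Applying $F$ and composing with $\varphi_\Sigma$ gives
$$F(f')\circ W\circ C=W\circ C\circ f=W\circ f'\circ C.$$
If $W$ is an isomorphism, this manifold is irreducible, and lemma 2.2(b) gives $F(f')\circ W=W\circ f'$. Thus $\Sigma'$ is standard with $\varphi_{\Sigma'}=W$. $\square$

## §5. Proof of the Main Theorem

The lens space $L(3,1)$ has no orientation reversing diffeomorphism, so the functors $F_{p,q}$ take distinct values on it. This gives the uniqueness assertions in (a) and (b).

*Proof of part (a).* By proposition 3.2, it suffices to show that a connected symmetric monoidal functor $F$ is monoidally isomorphic to the identity or to $R$.

By proposition 3.3 and the theorem of Aramayona and Souto, each $\Sigma_g$ with $g\ge6$ is standard for $F$ or for $R\circ F$. Replacing $F$ by $R\circ F$ if necessary, we may assume that infinitely many $\Sigma_g$ are standard for $F$. We verify the hypotheses of proposition 4.1. As $F$ is monoidal, only connected compressions need to be considered.

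*Case 1. Non-separating circles.* Let $C:\Sigma_{g+1}\to\Sigma_g$ be a compression, with $g\ge6$ and $\Sigma_{g+1}$ standard. Since $C$ has a right inverse, so does the cobordism $W$ of lemma 4.2. The source and target of $W$ both have genus $g$, so it is an isomorphism by lemma 2.1(b). Thus $\Sigma_g$ is standard and $C$ is respected.

By downward induction all connected large surfaces are standard, and hence so are all large surfaces. We identify them with their images by $\varphi$.

Before the second case, we show that $F$ fixes every handlebody $H:\Sigma_g\to\emptyset$ with $g\ge6$. Write $H$ as a compression $C_0:\Sigma_g\to S^2$ along $g$ meridians, followed by a ball. The manifold $F(H)$ is invariant under the twists about these meridians. By lemma 2.2(a), $F(H)=W_0\circ C_0$ for some $W_0:S^2\to\emptyset$. Since $H$ is half of a Heegaard splitting of $S^3$, the manifold $W_0$ embeds in $F(S^3)=S^3$. So $W_0$ is a ball and $F(H)=H$.

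*Case 2. Separating circles.* Let $C:\Sigma\to\Sigma'\sqcup\Sigma''$ be a compression along one circle, where the three surfaces are connected and large. Write $F(C)=W\circ C$ as in lemma 4.2. Choose handlebodies $H':\Sigma'\to\emptyset$ and $H'':\Sigma''\to\emptyset$.

The cobordism $(\mathrm{id}\sqcup H'')\circ C$ is irreducible and is a composite of compressions from case 1, so $F$ fixes it. The same holds for $(H'\sqcup\mathrm{id})\circ C$. Lemma 2.2(b) now gives
$$(\mathrm{id}\sqcup H'')\circ W=\mathrm{id}\sqcup H'',\qquad (H'\sqcup\mathrm{id})\circ W=H'\sqcup\mathrm{id}.\tag{3}$$
Attaching a handlebody does not change the set of components. So $W$ has exactly two components, one meeting each incoming surface. By the first equation one of them contains both copies of $\Sigma'$, and by the second the other contains both copies of $\Sigma''$. Equations (3) then say that each is an identity cobordism. Hence $F(C)=C$.

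The adjoints of these compressions are fixed by duality, and proposition 4.1 completes the proof. $\square$

*Proof of part (b).* Let $F$ be a self-equivalence. We first recognize the empty surface and the connected surfaces.

The monoid $\mathrm{End}(\emptyset)$ is commutative. For $\Sigma\ne\emptyset$, let $V:\emptyset\to\Sigma$ be a union of handlebodies, and let $V'$ be its connected sum with $L(3,1)$. Then $V\circ V^\dagger$ and $V'\circ V^\dagger$ do not commute, as one sees from the components meeting the outgoing boundary. Hence $F(\emptyset)=\emptyset$.

The surface $S^2\sqcup S^2$ is the only one whose automorphism group has order two. By lemma 2.1(a) it is not a retract of a connected surface. By handle cancellation it is a retract of every surface with at least two components. So $F$ preserves connected surfaces. In the same way, the retracts of $\Sigma_g$ are exactly $\Sigma_0,\dots,\Sigma_g$. Counting them gives $F(\Sigma_g)\cong\Sigma_g$.

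As in part (a), after composing with $R$ if necessary, we may assume that infinitely many $\Sigma_g$ are standard.

Let $C:\Sigma\to\Sigma'$ be any compression between large surfaces with $\Sigma$ standard, and write $F(C)\circ\varphi_\Sigma=W\circ C$. We claim that $W$ is an isomorphism. By lemma 2.2, the morphism $C$ has two properties:

(i) every morphism out of $\Sigma$ which is invariant under the twists $T_a$ about the compressed circles factors through $C$;

(ii) the only endomorphism $E$ with $E\circ C=C$ is the identity.

Since $F$ is an equivalence, $F(C)$ has the same two properties with respect to the automorphisms $F(T_a)$. The morphism $C\circ\varphi_\Sigma^{-1}$ is invariant under these, so it equals $W'\circ F(C)$ for some $W'$. Therefore
$$C=W'\circ W\circ C,\qquad F(C)=W\circ W'\circ F(C).$$
By (ii), $W$ and $W'$ are inverse to each other. This proves the claim.

Every non-empty large surface is the target of a compression from $\Sigma_g$ for all sufficiently large $g$. By lemma 4.2, all large surfaces are standard and all compressions between them are respected. Dually, so are their adjoints. Proposition 4.1 shows that $F$ is isomorphic to the identity. $\square$

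*Proof of the corollary.* Let $F:\mathrm{Cob}_d\to\mathrm{Cob}_3$ be symmetric monoidal with $d\ge4$, and write $T^k$ for the $k$-torus. By (a), the functor $X\mapsto F(X\times T^{d-3})$ is isomorphic to some $F_{p,q}$. So $F(T^{d-1})$ is a union of $p+q$ tori, and $F$ gives a homomorphism
$$SL(d-1,\mathbf Z)\to\mathrm{Mod}(F(T^{d-1})).$$
If $p+q>0$, the image of the elementary matrix $e_{12}$ has infinite order.

The target has a subgroup of finite index which is a product of free groups, and in such a product all nilpotent subgroups are abelian. The matrices $e_{13}$ and $e_{32}$ generate a nilpotent group. So for some $k>0$ the element $e_{12}^{k^2}=[e_{13}^k,e_{32}^k]$ has trivial image. Therefore $p=q=0$ and $F(T^d)=\emptyset$.

The ball $D^d$ and the manifolds $S^j\times D^{d-j}$, $0\le j<d$, embed in $T^d$. So their images are empty, and so is $F(S^d)$. It follows that the image of a closed manifold is unchanged by surgery, and is empty if the manifold bounds.

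For any cobordism $M$, the trace of $M^\dagger\circ M$ is the double of $M$, which bounds. Its image contains $F(M)$, so $F(M)$ is empty. Taking $M$ to be a cylinder gives the statement for objects. $\square$

## References

[AS] Aramayona, J., Souto, J.: Homomorphisms between mapping class groups. Geom. Topol. 16 (2012), 2285–2341

[At] Atiyah, M.: Topological quantum field theories. Publ. Math. IHÉS 68 (1988), 175–186

[BS] Barwick, C., Schommer-Pries, C.: On the unicity of the theory of higher categories. J. Amer. Math. Soc. 34 (2021), 1011–1058

[Gr] Grothendieck, A.: Esquisse d'un programme. In: Geometric Galois Actions 1, London Math. Soc. Lecture Note Ser. 242, Cambridge Univ. Press, 1997, 5–48

[Ha] Hatcher, A.: Notes on Basic 3-Manifold Topology. Lecture notes, Cornell University

[Iv] Ivanov, N.V.: Automorphisms of Teichmüller modular groups. In: Topology and Geometry, Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 199–270

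[KM] Kervaire, M., Milnor, J.: Groups of homotopy spheres I. Ann. of Math. 77 (1963), 504–537

[Li] Lickorish, W.B.R.: A representation of orientable combinatorial 3-manifolds. Ann. of Math. 76 (1962), 531–540

[Lu] Luo, F.: Automorphisms of the complex of curves. Topology 39 (2000), 283–298

[Mc] McCarthy, J.D.: Automorphisms of surface mapping class groups. A recent theorem of N. Ivanov. Invent. Math. 84 (1986), 49–71

[McC] McCullough, D.: Homeomorphisms which are Dehn twists on the boundary. Algebr. Geom. Topol. 6 (2006), 1331–1340

[To] Toën, B.: Vers une axiomatisation de la théorie des catégories supérieures. K-Theory 34 (2005), 233–263

[Wa] Waldhausen, F.: On irreducible 3-manifolds which are sufficiently large. Ann. of Math. 87 (1968), 56–88
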